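\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Fredholm Theorem for\\ Lie Groups of Quantized Canonical Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Savin, Schrohe and Sternin associated with a Lie group $G$ of quantized canonical transformations on a closed manifold a class of $G$-operators, with symbols in a crossed product over the transverse cosphere space, and showed that elliptic operators are Fredholm. We give a short proof of this theorem. It uses a single covariant representation, built from the elements of the Calkin algebra on which $G$ acts continuously, and it replaces the analysis of wave front sets by the fundamental theorem of calculus. Unitarity and the group law are needed only modulo compact operators.
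\end{abstract}

\tableofcontents

\section{Introduction}

Consider a closed manifold $M$ and a unitary representation $g\mapsto\Phi_g$ of a Lie group $G$ on $L^2(M)$ by quantized canonical transformations. A compactly supported continuous family $D_g$ of zero-order pseudodifferential operators gives rise to the $G$-operator
\begin{equation}\label{gop}
 D=\int_G D_g\Phi_g\,dg:L^2(M)\longrightarrow L^2(M).
\end{equation}
Savin, Schrohe and Sternin \cite{SSS} define its symbol $\sigma(D)$ in the maximal crossed product $C(S^*_GM)\rtimes G$, where $S^*_GM\subset S^*M$ is the set on which all Hamiltonians of the action vanish. Their main result \cite[Theorem 2]{SSS} says that $1+D$ is Fredholm whenever $1+\sigma(D)$ is invertible. The group may be noncompact, and $S^*_GM$ may be singular.

When the $\Phi_g$ are shifts by diffeomorphisms of $M$, results of this kind were obtained earlier, see Antonevich and Lebedev \cite{AL} for discrete groups and the uniformization method of Sternin and Savin \cite{St,SaSt} for compact Lie groups. For compact groups of shifts, Baldare, Savin and Schrohe \cite{BSS} recently gave another Fredholm criterion, in terms of local invertibility. For the general theorem we know of no proof other than the original one; the survey \cite{SS} treats discrete groups and refers to \cite{SSS} for Lie groups.

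That proof has two stages. The first constructs a homomorphism from $C(S^*M)\rtimes G$ to the Calkin algebra. It needs the norm continuity of $g\mapsto\Phi_gA\Phi_g^*$ for pseudodifferential $A$ and the exactness of the crossed product of the symbol sequence by $G$. The second stage shows that this homomorphism descends to $C(S^*_GM)\rtimes G$. It needs another exact sequence, an approximation by smooth families with prescribed complete symbols, and a description of the wave front set of \eqref{gop}. The latter rests on a pushforward theorem for wave front sets and a computation of generating functions.

Our purpose is to give a proof without these steps. Let $E$ be the set of elements $z$ of the Calkin algebra for which $\Phi_gz$ is norm continuous in $g$. We make two observations. First, $E$ contains the class of every $G$-operator. Second, if $A$ has the symbol $H/|p|$, where $H$ is the Hamiltonian of a one-parameter subgroup $g_t$, then $A\Phi_{g_t}$ agrees modulo compact operators with the derivative of a family of compact operators; integration in $t$ shows that $A$ annihilates $E$. Thus $E$ yields a covariant representation of $(C(S^*_GM),G)$, and the theorem follows from the definition of the maximal crossed product. No other crossed product appears, and of the theory of Fourier integral operators we use only boundedness and the principal symbol.

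Several ingredients are borrowed. Representing the Calkin algebra on a Hilbert space is the method of \cite[Theorem 1]{SSS} for discrete groups. Restriction to $G$-continuous elements is customary in equivariant $KK$-theory, see e.g.\ Thomsen \cite{Th}. Compactness properties of strong integrals as in Lemma~\ref{int}(a) are known from the work of Weis \cite{We} and Voigt \cite{Vo}. That averaging over a group gains regularity along the orbits is a basic principle of transversally elliptic theory, cf.\ Atiyah \cite{At} and Kasparov \cite{Ka}. Finally, Lemma~\ref{der} comes down to the eikonal equation, which underlies the construction of propagators in \cite{Ho68} and also enters the wave front computation in \cite{SSS}. Our contribution is to combine these ingredients on the space $E$.

Section~\ref{main} contains the definitions, the theorem and its proof. Two short lemmas are established in Section~\ref{aux}. In Section~\ref{rem} we recover the quantization homomorphism of \cite{SSS} and the theorem for discrete groups. The textbook facts that we use are stated in the appendix.

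\section{$G$-operators for Lie Groups}\label{main}

\paragraph{Definition of $G$-operators.}

We write $\mathcal C=\mathcal BL^2(M)/\mathcal K$ for the Calkin algebra, $[T]\in\mathcal C$ for the class of an operator $T$, and $\Psi(M)$ for the norm closure of the classical pseudodifferential operators of order zero. The symbol calculus provides a unital $*$-homomorphism
$$
 \tau:C(S^*M)\longrightarrow\mathcal C,\qquad \tau(\sigma(A))=[A],\quad A\in\Psi(M).
$$

Let $G$ be a Lie group with left Haar measure $dg$. Our assumptions are as follows.
\begin{enumerate}
\item[1)] $G$ acts smoothly on $T^*_0M=T^*M\setminus0$ by homogeneous canonical transformations.
\item[2)] $\Phi_g=F_g+K_g$, where $F_g$ is a smooth family of quantizations of these transformations (see the appendix) and $K_g$ is a strongly continuous family of compact operators.
\item[3)] The classes $U_g=[\Phi_g]$ are unitary, and $U_gU_k=U_{gk}$ for all $g,k\in G$.
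\end{enumerate}
They hold in the setting of \cite[Section 3]{SSS}. There $F_g$ is denoted by $\Phi(g,a_g)$, the family $K_g$ is norm continuous, and $\Phi_g$ itself is a unitary representation.

For $f\in C(S^*M)$ put $\alpha_g(f)=f\circ g^{-1}$. This function depends continuously on $g$ in the supremum norm, and Egorov's theorem reads
\begin{equation}\label{ego}
 U_g\tau(f)=\tau(\alpha_g(f))U_g .
\end{equation}

A {\em $G$-operator} is an operator \eqref{gop} with $\{D_g\}\in C_c(G,\Psi(M))$. Integrals of operators on $L^2(M)$ are always understood in the strong sense; the one in \eqref{gop} exists because $\Phi_g$ is strongly continuous by 2). We abbreviate $d_g=\sigma(D_g)\in C(S^*M)$.

\paragraph{The transverse cotangent space and the symbol.}

For $X$ in the Lie algebra $\mathcal G$ of $G$, let $H_X(x,p)$ be the Hamiltonian of the flow $\exp tX$ which is homogeneous of degree one in $p$. Since $\dot x=\partial H_X/\partial p$ along this flow, Euler's formula gives
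\begin{equation}\label{ham}
 H_X(x,p)=p\,\dot x .
\end{equation}
Fix a Riemannian metric on $M$ and set $h_X=H_X/|p|\in C^\infty(S^*M)$. The transverse cotangent space $T^*_GM\subset T^*_0M$ is the common zero set of the $H_X$, and
$$
 S^*_GM=T^*_GM/\mathbb R_+=\{m\in S^*M\;|\;h_X(m)=0\text{ for all }X\in\mathcal G\}.
$$
The action preserves the form $p\,dx$, so \eqref{ham} implies $H_{\operatorname{Ad}_gX}\circ g=H_X$. Hence the closed set $S^*_GM$ is $G$-invariant.

\begin{definition}[\cite{SSS}]
The {\em symbol} $\sigma(D)$ is the function $g\mapsto d_g|_{S^*_GM}$, regarded as an element of the maximal crossed product $C(S^*_GM)\rtimes G$. The operator $1+D$ is {\em elliptic} if $1+\sigma(D)$ is invertible in the unitization $(C(S^*_GM)\rtimes G)^+$.
\end{definition}

\paragraph{The Fredholm theorem.}

\begin{theorem}\label{thm}
Assume {\rm 1)--3)}, and let $D$ be a $G$-operator. If $1+D$ is elliptic, then it is a Fredholm operator on $L^2(M)$.
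\end{theorem}

We need two lemmas, which are proved in the next section. The first allows us to integrate modulo compact operators.

\begin{lemma}\label{int}
Let $T_s$ be a strongly continuous family of bounded operators on $L^2(M)$, parametrized by a compact metric space with a finite Borel measure $ds$.
\begin{enumerate}
\item[\rm(a)] We have $\bigl\|[\int T_s\,ds]\bigr\|\le\int\|[T_s]\|\,ds$.
\item[\rm(b)] If $s\mapsto[T_s]\in\mathcal C$ is norm continuous, then $[\int T_s\,ds]=\int[T_s]\,ds$.
\end{enumerate}
\end{lemma}

The second brings in the Hamiltonians.

\begin{lemma}\label{der}
For every $X\in\mathcal G$ there is a strongly continuously differentiable family of compact operators $C_t$ on $L^2(M)$, defined for small $|t|$, such that
$$
 [\dot C_t]=\tau(h_X)U_{\exp tX}.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}]
Put
$$
 E=\{z\in\mathcal C\;|\;g\mapsto U_gz\text{ is norm continuous}\}.
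$$
By 3), it is enough to test continuity at the unit element $e$, and $U_gE\subset E$. By \eqref{ego}, also $\tau(f)E\subset E$ for all $f\in C(S^*M)$.

1. {\em The class $[D]$ lies in $E$.} The measure is left-invariant, so
$$
 \Phi_kD-D=\int_G\bigl(\Phi_kD_{k^{-1}g}\Phi_{k^{-1}g}-D_g\Phi_g\bigr)\,dg,\qquad k\in G.
$$
By \eqref{ego}, the integrand has the class $\tau\bigl(\alpha_k(d_{k^{-1}g})-d_g\bigr)U_g$. Lemma~\ref{int}(a) therefore gives
$$
 \|U_k[D]-[D]\|\le\int_G\|\alpha_k(d_{k^{-1}g})-d_g\|_\infty\,dg .
$$
The right-hand side tends to zero as $k\to e$, because $(g,m)\mapsto d_g(m)$ is continuous with compact support in $G\times S^*M$.

2. {\em We have $\tau(h_X)z=0$ for all $X\in\mathcal G$ and $z\in E$.} Write $z=[T]$ and take $C_t$ from Lemma~\ref{der}. The class of $\dot C_tT$ is $\tau(h_X)U_{\exp tX}z$, which is norm continuous in $t$. For small $\varepsilon>0$, Lemma~\ref{int}(b) gives
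$$
 \int_0^\varepsilon\tau(h_X)U_{\exp tX}z\,dt
 =\Bigl[\int_0^\varepsilon\dot C_tT\,dt\Bigr]=[(C_\varepsilon-C_0)T]=0 .
$$
Now divide by $\varepsilon$ and let $\varepsilon\to0$.

3. {\em The covariant representation.} Realize $\mathcal C$ as a $C^*$-algebra of operators on a Hilbert space $\mathcal H$, containing the identity. Let $\mathcal H_0$ be the closed linear span of the vectors $zv$ with $z\in E$, $v\in\mathcal H$. This subspace is invariant under all $\tau(f)$ and $U_g$, and $U_g$ is strongly continuous on it by the definition of $E$.

The kernel of $f\mapsto\tau(f)|_{\mathcal H_0}$ is a closed ideal in $C(S^*M)$, so it consists of all functions vanishing on some closed set. By Step 2, this set is contained in $S^*_GM$. Thus $\tau(f)|_{\mathcal H_0}$ depends only on $f|_{S^*_GM}$, and by \eqref{ego} the pair $(\tau,U)$ defines a covariant representation of $(C(S^*_GM),G)$ on $\mathcal H_0$. Let
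$$
 \rho:(C(S^*_GM)\rtimes G)^+\longrightarrow\mathcal B\mathcal H_0
$$
be the unital extension of its integrated form. For $z=[T]\in E$ and $v\in\mathcal H$, Lemma~\ref{int}(b), applied to the family $D_g\Phi_gT$, shows that
$$
 [D]zv=\int_G\tau(d_g)U_gzv\,dg=\rho(\sigma(D))zv .
$$
Consequently,
\begin{equation}\label{res}
 [D]\big|_{\mathcal H_0}=\rho(\sigma(D)).
\end{equation}

4. {\em Conclusion.} By ellipticity and \eqref{res}, the operator $1+[D]$ maps $\mathcal H_0$ bijectively onto itself. By Step 1 we have $[D]\mathcal H\subset\mathcal H_0$, so it induces the identity on $\mathcal H/\mathcal H_0$. Hence $1+[D]$ is invertible on $\mathcal H$. A $C^*$-subalgebra containing the identity is closed under inversion, so the inverse lies in $\mathcal C$. By Atkinson's theorem, $1+D$ is Fredholm.
\end{proof}

\section{Proofs of the Auxiliary Results}\label{aux}

\subsection{Proof of Lemma \ref{int}}

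(a) Fix an orthonormal basis of $L^2(M)$, and let $R_n$ be the projection onto the orthogonal complement of its first $n$ vectors. Then $\|TR_n\|\to\|[T]\|$ for every bounded $T$, since $[TR_n]=[T]$ and $\|KR_n\|\to0$ for compact $K$. The functions $s\mapsto\|T_sR_n\|$ are lower semicontinuous, hence measurable, and they have a common bound by the uniform boundedness principle. So we may let $n\to\infty$ in
$$
 \Bigl\|\Bigl(\int T_s\,ds\Bigr)R_n\Bigr\|\le\int\|T_sR_n\|\,ds
$$
by dominated convergence.

(b) Given $\varepsilon>0$, divide the parameter space into finitely many Borel sets $Y_j$, of measure $\mu_j$, with points $s_j\in Y_j$ such that $\|[T_s]-[T_{s_j}]\|\le\varepsilon$ on $Y_j$. Then $\int[T_s]\,ds$ lies within $\varepsilon\sum\mu_j$ of $\sum\mu_j[T_{s_j}]$. So does $[\int T_s\,ds]$, by (a) applied to $T_s-T_{s_j}$ and the restriction of the measure to $Y_j$. As $\varepsilon$ is arbitrary, the two elements coincide. \qed

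\subsection{Proof of Lemma \ref{der}}

Write $F_t=F_{\exp tX}$, and choose classical pseudodifferential operators $P$ and $\Lambda$ of orders $1$ and $-1$ with principal symbols $H_X$ and $|p|^{-1}$, respectively. We use Facts (F1)--(F3) from the appendix.

1. {\em For each small $t$, the operator $i\dot F_t-PF_t$ is bounded on $L^2(M)$.} Up to a smooth function, the kernel of $F_t$ is a finite sum of integrals $\int e^{i\varphi}a\,d\theta$, where $\varphi$ and $a$ depend smoothly on $(t,x,x',\theta)$. Applying $i\partial_t$ replaces the amplitude $a$ by $-\varphi'_ta+ia'_t$. Thus $i\dot F_t$ is a smooth family of order one, and the term $ia'_t$ does not contribute to its principal symbol.

By nondegeneracy, $t$, $x'$ and $p'=-\varphi'_{x'}$ are local coordinates on the critical set $\{\varphi'_\theta=0\}$. If $t$ varies while $(x',p')$ is kept fixed, then $(x,p)=(x,\varphi'_x)$ runs through the trajectory $(\exp tX)(x',p')$. On the critical set we have $\varphi=\theta\varphi'_\theta=0$ by Euler's formula. Differentiating this identity along the curve just described and using \eqref{ham}, we find
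$$
 0=\varphi'_t+p\,\dot x=\varphi'_t+H_X(x,p).
$$
By (F2), the operators $i\dot F_t$ and $PF_t$ therefore have the same principal symbol. Their difference has order zero and is bounded by (F1).

2. Set $C_t=i\Lambda F_t$. These operators are compact because $\Lambda$ is. By (F3), the family $\dot C_t=i\Lambda\dot F_t$ is strongly continuous on $L^2(M)$. The identity $C_t-C_0=\int_0^t\dot C_s\,ds$ holds on smooth functions, and hence on $L^2(M)$ by density. Finally, $\dot C_t-\Lambda PF_t=\Lambda(i\dot F_t-PF_t)$ is compact by Step 1, so that $[\dot C_t]=[\Lambda P][F_t]=\tau(h_X)U_{\exp tX}$. \qed

\section{Examples and Remarks}\label{rem}

1. {\em The quantization homomorphism.} The proof also yields the homomorphism constructed in \cite[Lemmas 1 and 2]{SSS}. If $\Delta$ is the modular function of $G$, then Lemma~\ref{int}(a) gives
$$
 \|[D]U_k-[D]\|\le\int_G\|\Delta(k)^{-1}d_{gk^{-1}}-d_g\|_\infty\,dg\longrightarrow0\qquad(k\to e).
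$$
Hence $[D]^*\in E$, so $[D]$ vanishes on $\mathcal H_0^\perp$, and \eqref{res} becomes $[D]=\rho(\sigma(D))\oplus0$. Symbols of $G$-operators are dense in the crossed product. Therefore $Q=\rho\oplus0$ defines a $*$-homomorphism
$$
 Q:C(S^*_GM)\rtimes G\longrightarrow\mathcal C,\qquad Q(\sigma(D))=[D].
$$
In particular, $\|[D]\|\le\|\sigma(D)\|$, and $D$ is compact if its symbol is zero. The unital extension of $Q$ takes $(1+\sigma(D))^{-1}$ to the class of a parametrix of $1+D$.

2. {\em Discrete groups.} In \cite[Theorem 1]{SSS} the group is discrete, and the classes $w_g$ of the given quantized canonical transformations form a representation in $\mathcal C$ which need not be unitary. Operators and symbols are then expressed through the unitary factors $U_g$ in the polar decompositions $w_g=\tau(r_g)U_g$, where $r_g\in C^\infty(S^*M)$ is positive. By \eqref{ego},
$$
 \tau(r_{gk})U_{gk}=w_gw_k=\tau\bigl(r_g\,\alpha_g(r_k)\bigr)U_gU_k ,
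$$
so 3) follows from the uniqueness of the polar decomposition. In this case $S^*_GM=S^*M$, $E=\mathcal C$ and $\mathcal H_0=\mathcal H$, and \eqref{res} shows that $D$ is Fredholm if $\sigma(D)$ is invertible in the unital algebra $C(S^*M)\rtimes G$. Here our argument reduces to the one in \cite{SSS}.

\section{Appendix}

Here we state the standard results used above.

\subsection{Symbols and Crossed Products}

The principal symbol induces a $*$-isomorphism $\Psi(M)/\mathcal K\cong C(S^*M)$, see e.g.\ \cite{Se}. Its inverse is the map $\tau$.

Let $G$ act continuously on a compact Hausdorff space $Z$. A covariant representation of $(C(Z),G)$ consists of a unital $*$-representation $\pi$ of $C(Z)$ and a strongly continuous unitary representation $U$ of $G$ on the same Hilbert space, such that $U_g\pi(f)=\pi(f\circ g^{-1})U_g$. Its integrated form $d\mapsto\int_G\pi(d_g)U_g\,dg$ is a $*$-representation of the convolution algebra $C_c(G,C(Z))$. The maximal crossed product $C(Z)\rtimes G$ is the completion of this algebra with respect to the supremum of the norms in all integrated forms, so each integrated form extends to it; see \cite[Chapter 2]{Wi}.

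\subsection{Quantized Canonical Transformations}

Let $g$ be a homogeneous canonical transformation of $T^*_0M$. A Fourier integral operator of order $\nu$ associated with $g$ has a kernel which, up to a smooth function, is a finite sum of oscillatory integrals in local coordinates,
\begin{equation}\label{osc}
 \int_{\mathbb R^N} e^{i\varphi(x,x',\theta)}a(x,x',\theta)\,d\theta .
\end{equation}
The amplitude $a$ is classical of order $\nu+(\dim M-N)/2$, vanishes near $\theta=0$, and is supported in a cone with compact base inside the domain of $\varphi$. The phase $\varphi$ is real, homogeneous of degree one in $\theta$, and nondegenerate, and the map
$$
 (x,x',\theta)\longmapsto(x,p,x',p')=(x,\varphi'_x,x',-\varphi'_{x'})
$$
is a local diffeomorphism from the critical set $\{\varphi'_\theta=0\}$ to the graph $\{(x,p)=g(x',p')\}$. A {\em quantization} of $g$ is such an operator of order zero.

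A family of these operators is {\em smooth} if, locally in the parameter, the phases, the amplitudes (as symbols) and the smooth remainder can be chosen to depend smoothly on it. The family $\Phi(g,a_g)$ of \cite{SSS} is of this kind; near $e$ it is written there with $\theta=p'$ and $\varphi=S(x,g,p')-p'x'$, where $S$ is a generating function of $g$.

For the following facts see \cite[Sections 25.1--25.3]{Ho4}.
\begin{enumerate}
\item[(F1)] An operator of order $\nu$ is bounded from $H^s(M)$ to $H^{s-\nu}(M)$ for every $s$.
\item[(F2)] Two operators of order $\nu$ with the same principal symbol differ by an operator of order $\nu-1$. Multiplying the amplitude in \eqref{osc} by a homogeneous function multiplies the principal symbol by the restriction of that function to the critical set. Composing on the left or right with a pseudodifferential operator with principal symbol $b$ multiplies it by $b(x,p)$ or $b(x',p')$, respectively.
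\item[(F3)] If $F_g$ is a smooth family and $u\in C^\infty(M)$, then $(F_gu)(x)$ is smooth in $(g,x)$ and may be differentiated under the integral sign. The bounds in (F1) involve only finitely many derivatives of the data and are locally uniform in $g$. By density, a smooth family of order $\nu$ is therefore strongly continuous from $H^s(M)$ to $H^{s-\nu}(M)$.
\end{enumerate}
Formula \eqref{ego} follows from (F1) and (F2) for smooth $f$, since operators of order $-1$ are compact, and by continuity for all $f\in C(S^*M)$.

\end{document}
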